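\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Ct}{\mathrm{C}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}

\begin{document}

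\title{Critical Points of the $\mathrm{L}^\infty$ Rayleigh Quotient: Classical Gradients, a Conservation Law, and the Size of the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the Euler--Lagrange system of the Rayleigh quotient $\|\nabla u\|_{\Lp^\infty}/\|u\|_\infty$ on an arbitrary bounded domain. Bungert and Korolev wrote the associated eigenvalue problem as $\lambda\nu u=-\Div(\tau\nabla_\tau u)$, with two measures $\nu,\tau$ and a tangential gradient. We determine all solutions and all such measures, and we show that $\nabla_\tau u$ is always the classical gradient. This equation is solvable for every $\lambda$ above the first eigenvalue. We prove that $u$ is a critical point, in the sense of the weak slope, if and only if the measures can be chosen so that in addition $\Div(\tau\nabla u\otimes\nabla u)=0$. All limits of $p$-Laplacian eigenfunctions satisfy both equations. For semialgebraic domains the critical values form a closed countable set in dimensions one and two, whereas they can fill an interval in every higher dimension.
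\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and Main Contributions}

Let $\Omega\subset\R^n$ be a bounded domain. For $1<p<\infty$ the critical points of $\|\nabla u\|_{\Lp^p}/\|u\|_{\Lp^p}$ on $\mathrm W^{1,p}_0(\Omega)$ are exactly the non-zero solutions of
\begin{equation}\label{eq:p}
\lambda_p^p|u|^{p-2}u=-\Div(|\nabla u|^{p-2}\nabla u).
\end{equation}
For $p=\infty$ the quotient is not differentiable. Its minimum is $1/r_\Omega$, where $r_\Omega$ is the maximum on $\Omega$ of $d_\Omega:=\dist(\cdot,\partial\Omega)$ \cite{JLM}. Bungert and Korolev \cite[Theorem 2.1]{BK} proved that the corresponding subdifferential eigenvalue problem is equivalent to
\begin{equation}\label{eq:BK}
\lambda\nu u=-\Div(\tau\nabla_\tau u),
\end{equation}
together with side conditions on the non-negative measures $\nu$ and $\tau$. Here $\nabla_\tau u$ is the gradient tangential to $\tau$. They conjectured that $\nabla_\tau u=\nabla u$ for infinity harmonic limits of $\Lp^p$-problems, and they asked whether $\nabla_\tau u$ agrees with the gradient that Katzourakis \cite{Ka} defines by smooth approximation.

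We address three questions:
\begin{enumerate}
\item Which triples $(u,\nu,\tau)$ solve \eqref{eq:BK}, and is a generalized gradient needed?
\item Which equations characterize the critical points of the quotient, as \eqref{eq:p} does for finite~$p$?
\item How large is the set of critical values?
\end{enumerate}
The \textbf{main contributions} are the following answers.
\begin{itemize}
\item The classical gradient suffices for every solution on every domain. The pairs $(\nu,\tau)$ are in bijection with the normalized measures on an explicit family of line segments (Theorem~\ref{thm:classical}).
\item Equation \eqref{eq:BK} is necessary but not sufficient for criticality. A necessary and sufficient condition is the system
\[
\lambda\nu u=-\Div(\tau\nabla u),\qquad \Div(\tau\nabla u\otimes\nabla u)=0 .
\]
This is our main result, Theorem~\ref{thm:main}.
\item The set of critical values is countable for all semialgebraic domains in $\R^n$ if and only if $n\le2$ (Theorem~\ref{thm:spectrum}).
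\item Limits of arbitrary $p$-Laplacian eigenfunctions are critical points. On a planar semialgebraic domain, therefore, the whole spectrum of the $p$-Laplacian has a countable limit set as $p\to\infty$ (Section~\ref{sec:p}).
\end{itemize}

The remainder of this section fixes the terminology. Section~\ref{sec:main} states the three theorems and proves the first two. The third is proved in Section~\ref{sec:spectrum}. Section~\ref{sec:p} treats the limit $p\to\infty$, and Section~\ref{sec:outlook} lists what remains open.

\subsection{Eigenvectors and Critical Points}

Functions in $\Ct_0(\Omega)$ are extended by zero to $\R^n$. We write $J(u)\in[0,\infty]$ for the Lipschitz constant of $u$, which equals $\|\nabla u\|_{\Lp^\infty}$ when finite. By homogeneity it suffices to study $J$ on the sphere $\Sph:=\{u\in\Ct_0(\Omega):\|u\|_\infty=1\}$. For a Lipschitz function $u\in\Sph$ we always put
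\[
\lambda:=J(u),\qquad r:=1/\lambda,\qquad A^\pm:=\{u=\pm1\},\qquad A:=A^+\cup A^-.
\]
Following \cite{BK}, we call $u$ an \emph{eigenvector} if $\lambda\,\partial\|\cdot\|_\infty(u)\cap\partial J(u)\ne\emptyset$. No factor other than $\lambda=J(u)$ is possible in this relation. By \cite[Section 2.2]{BK}, $u$ is an eigenvector if and only if there are a probability measure $\nu$ on $A$ and an $\R^n$-valued measure $\sigma$, called a calibration, with
\begin{equation}\label{eq:cal}
-\Div\sigma=\lambda\nu u\quad\text{in }\Omega,\qquad|\sigma|(\Omega)\le1.
\end{equation}
It is also shown there that $\sigma=\tau\nabla_\tau u$ for $\tau:=r|\sigma|$. These are the measures in \eqref{eq:BK}.

The standard notion of a critical point of a lower semicontinuous functional is the vanishing of the weak slope of Degiovanni and Marzocchi \cite{DM}. We use the formulation of \cite{CD}.

\begin{definition}[Critical point]\label{def:crit}
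A Lipschitz function $u\in\Sph$ is \emph{regular} if there are $c,\delta>0$ and a continuous map $H$ into $\Sph$, defined for all $(v,L,t)\in\Sph\times\R\times[0,\delta]$ with $\|v-u\|_\infty<\delta$, $|L-\lambda|<\delta$ and $J(v)\le L$, such that
\[
\|H(v,L,t)-v\|_\infty\le t,\qquad J(H(v,L,t))\le L-ct .
\]
Otherwise $u$ is \emph{critical}. The \emph{critical spectrum} is $\Sigma(\Omega):=\{J(u):u\text{ is critical}\}$.
\end{definition}

Clearly, every minimizer of $J$ on $\Sph$ is critical.

\subsection{Struts and Measures}

Let $\K$ be the compact set of pairs
\[
(x,y)\in(A^+\cup\partial\Omega)\times(A^-\cup\partial\Omega)\quad\text{with}\quad u(x)-u(y)=\lambda|x-y|>0,
\]
and write $e:=(x-y)/|x-y|$. A pair is either \emph{long}, of length $2r$ with both ends in $A$, or \emph{short}, of length $r$ with one end on $\partial\Omega$. The function $u$ is affine on $[x,y]$.

\begin{definition}[Struts and balance]
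A pair in $\K$ is a \emph{strut} if the open segment $]x,y[$ lies in $\Omega$. For a finite measure $\pi\ge0$ on $\K$ we define measures on $\Omega$ by
\[
\nu_\pi:=\int(\delta_x+\delta_y)|_\Omega\dd\pi(x,y),\qquad
\tau_\pi:=\int\mathcal H^1|_{]x,y[\,\cap\,\Omega}\dd\pi(x,y).
\]
We call $\pi$ \emph{balanced} if $\pi\neq0$ and
\begin{equation}\label{eq:bal}
\int e\cdot\big(X(x)-X(y)\big)\dd\pi=0\qquad\text{for all }X\in\Ct_c^\infty(\Omega,\R^n).
\end{equation}
\end{definition}

Note that $\tau_\pi(\Omega)=r\nu_\pi(\Omega)$. If each strut pushes its ends apart with a force given by $\pi$, then \eqref{eq:bal} says that the resultant $\int e\,(\delta_x-\delta_y)\dd\pi$ vanishes in $\Omega$. Hence \eqref{eq:bal} extends to all bounded Borel fields $X$ that vanish on $\partial\Omega$.

A pair in $\K$ that is not a strut is long and has its midpoint on $\partial\Omega$. Cutting it there gives two struts and affects neither $\nu_\pi$, $\tau_\pi$ nor \eqref{eq:bal}. So we may always assume that $\pi$ is concentrated on struts.

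To construct examples, let $P^\pm\subset\Omega\cap\{d_\Omega\ge r\}$ be compact and not both empty, with $\dist(P^+,P^-)\ge2r$. Then
\begin{equation}\label{eq:cones}
u=\big(1-\dist(\cdot,P^+)/r\big)_+-\big(1-\dist(\cdot,P^-)/r\big)_+
\end{equation}
lies in $\Sph$ and has $J(u)=1/r$ and $A^\pm=P^\pm$.

\section{Characterization of Eigenvectors and Critical Points}\label{sec:main}

\subsection{Main Results}

A \emph{multiplier} of $u$ is a pair $(\nu,\tau)$ of non-negative measures on $\Omega$, of masses $1$ and $r$, such that $\nu$ is concentrated on $A$, the function $u$ is classically differentiable with $|\nabla u|=\lambda$ at $\tau$-almost every point, and
\begin{equation}\label{eq:first}
\lambda\nu u=-\Div(\tau\nabla u)\quad\text{in }\Omega .
\end{equation}

\begin{theorem}[Classical form of the eigenvalue problem]\label{thm:classical}
A Lipschitz function $u\in\Sph$ is an eigenvector if and only if it has a multiplier, and this holds if and only if it has a strut. Moreover:
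\begin{enumerate}
\item[(a)] The multipliers are exactly the pairs $(\nu,r|\sigma|)$ arising from \eqref{eq:cal}. The map $\pi\mapsto(\nu_\pi,\tau_\pi)$ is a bijection from the measures on struts with $\nu_\pi(\Omega)=1$ onto the multipliers.
\item[(b)] For every multiplier, $\nabla_\tau u=\nabla u$ holds $\tau$-a.e. If $v_k\in\Ct^1(\Omega)\cap\Ct_0(\Omega)$ converge uniformly to $u$ and $\limsup J(v_k)\le\lambda$, then $\nabla v_k\to\nabla u$ in $\Lp^2_\tau$.
\item[(c)] The values of $J$ on eigenvectors form the half-line $[1/r_\Omega,\infty)$.
\end{enumerate}
\end{theorem}

Part (b) proves the conjecture from \cite{BK}, and does so for all eigenvectors. It also identifies the gradient of \cite{Ka}, which is a pointwise limit along a subsequence of such $\nabla v_k$. Part (c) shows that \eqref{eq:first} alone singles out no higher eigenvalues.

\begin{theorem}[Euler--Lagrange system]\label{thm:main}
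For a Lipschitz function $u\in\Sph$ the following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is critical.
\item[(ii)] $u$ has a multiplier $(\nu,\tau)$ with
\begin{equation}\label{eq:second}
\Div(\tau\nabla u\otimes\nabla u)=0\quad\text{in }\Omega.
\end{equation}
\item[(iii)] The struts of $u$ carry a balanced measure.
\end{enumerate}
Furthermore, $\Sigma(\Omega)$ is closed.
\end{theorem}

Recall that a set is semialgebraic if it is a finite Boolean combination of sets given by polynomial inequalities. Polygons, ellipses and stadiums are examples.

\begin{theorem}[Size of the critical spectrum]\label{thm:spectrum}
\leavevmode
\begin{enumerate}
\item[(a)] Let $n\le2$ and let $\Omega$ be semialgebraic. Then every critical point has a balanced measure with finite support, and $\Sigma(\Omega)$ is countable.
\item[(b)] For every $n\ge3$ there is a bounded semialgebraic Lipschitz domain $\Omega\subset\R^n$ such that $\Sigma(\Omega)$ contains a non-trivial interval.
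\end{enumerate}
\end{theorem}

In (a), ``countable'' cannot be replaced by ``discrete''.

\begin{example}[Square]
Let $\Omega=(0,1)^2$, $N\ge1$, and $1/r=2+2N/\sqrt{N^2+1}$. For $0\le j\le N$ place a point at height $r+j(1-2r)/N$, with abscissa $r$ for even $j$ and $1-r$ for odd $j$. Let $P^+$ and $P^-$ in \eqref{eq:cones} consist of the even and the odd points. Consecutive points are at distance $2r$, and all other pairs of opposite parity are farther apart. Give weight one to the $N$ struts of this zigzag. At each point the resultant points towards the adjacent side or corner of the square, so short struts can cancel it. Thus $2+2N/\sqrt{N^2+1}\in\Sigma(\Omega)$ for all $N$, and these values accumulate at $4$.
\end{example}

\begin{remark}[Relation to previous results]
Divergence-form equations for special minimizers were derived in \cite{EY,CDJ,Ka} and, for higher order problems, in \cite{CK}. The proof of Theorem~\ref{thm:classical} adapts the theory of transport rays and transport densities \cite{EG,Am}. On finite graphs, eigenvectors were described geometrically in \cite{DBPT}. Higher eigenvalues in the viscosity sense are studied in \cite{JL}.

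For the $1$-Laplacian, Milbers and Schuricht \cite{MS} noted that the eigenvalue equation has non-critical solutions and obtained a further \emph{necessary} condition from inner variations. Equation \eqref{eq:second} has the same origin, but it also gives sufficiency. Moser \cite{Mo} derives a stationarity condition of this type for maps between closed manifolds that minimize to first order. There it follows from the first equation, whereas here it does not, and saddle points are included.

Baryshnikov, Bubenik and Kahle \cite{BBK} use balanced stress graphs in the Morse theory of a fixed finite number of hard spheres. Condition (iii) is a two-coloured version of their condition, with arbitrary compact sets of centres. Finiteness of the set of critical radii for a fixed number of spheres is familiar in that theory, see \cite{KKLS}. The difficulty in Theorem~\ref{thm:spectrum} is that the number of centres may be infinite.
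\end{remark}

\subsection{Structure of Calibrations}

We begin with a standard property of transport rays, cf.\ \cite{EG}.

\begin{lemma}\label{lem:diff}
On an open strut, $u$ is differentiable with $\nabla u=\lambda e$. Distinct open struts are disjoint. For $\eta>0$, the map $\nabla u$ is Lipschitz on the set of points that lie on a strut at distance at least $\eta$ from its ends.
\end{lemma}

\begin{proof}
Let $q$ be such a point. The bounds $u(x)-\lambda|\cdot-x|\le u\le u(y)+\lambda|\cdot-y|$ are equalities at $q$. Together with
\begin{equation}\label{eq:norm}
|a+h|\le|a|+\frac{a\cdot h}{|a|}+\frac{|h|^2}{2|a|}
\end{equation}
they give $|u(q+h)-u(q)-\lambda e\cdot h|\le\lambda|h|^2/(2\eta)$ for all $h$. If $q'$ is another such point and $|h|=|q-q'|$, expand $u(q'+h)-u(q')$ about both $q$ and $q'$. This yields $|\nabla u(q)-\nabla u(q')|\le3\lambda|q-q'|/\eta$. Finally, the open strut through $q$ is the component of $q$ in $(q+\R\nabla u(q))\cap(\Omega\setminus A)$, so $q$ determines it.
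\end{proof}

Integrating along struts we obtain, for $\varphi\in\Ct^1(\Omega)\cap\Ct_0(\Omega)$ with bounded gradient and $X\in\Ct_c^\infty(\Omega,\R^n)$,
\begin{align}
\int\nabla\varphi\cdot\nabla u\dd\tau_\pi&=\lambda\int\big(\varphi(x)-\varphi(y)\big)\dd\pi=\lambda\int\varphi u\dd\nu_\pi,\label{eq:ibp1}\\
\int\nabla u\cdot DX\,\nabla u\dd\tau_\pi&=\lambda^2\int e\cdot\big(X(x)-X(y)\big)\dd\pi.\label{eq:ibp2}
\end{align}

For a Lipschitz function $v\in\Ct_0(\Omega)$, let $v^k\in\Ct_c^\infty(\Omega)$ be a mollification of $\sign(v)(|v|-1/k)_+$, with sufficiently small radii that tend to zero. Then $v^k\to v$ uniformly and $|\nabla v^k|\le J(v)$. Also $\nabla v^k\to\nabla v$ at each point where $v$ is differentiable and non-zero.

\begin{proposition}[Decomposition of calibrations]\label{prop:decomp}
Let $\nu$ be a probability measure on $A$, let $\sigma$ satisfy \eqref{eq:cal}, and put $\tau:=r|\sigma|$. Then $(\nu,\tau)=(\nu_\pi,\tau_\pi)$ for a unique measure $\pi$ on struts, and $\sigma=\tau\nabla u$.
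\end{proposition}

\begin{proof}
Write $\sigma=\zeta\tau$ with $|\zeta|=\lambda$. If $v\in\Ct_0(\Omega)$ and $J(v)\le\lambda$, then \eqref{eq:cal} gives
\[
\int|\nabla v^k-\zeta|^2\dd\tau\le2\lambda-2\lambda\int v^ku\dd\nu .
\]
If in addition $uv\ge1$ on $A$, it follows that $v=u$ holds $\nu$-a.e.\ and that $\nabla v^k\to\zeta$ in $\Lp^2_\tau$. This applies to $u$ and to the functions on $\overline\Omega$ defined by
\[
\overline u:=\min_{y\in A^-\cup\partial\Omega}\big(u(y)+\lambda|\cdot-y|\big)\ge u,\qquad
\underline u:=\max_{x\in A^+\cup\partial\Omega}\big(u(x)-\lambda|\cdot-x|\big)\le u .
\]
Testing \eqref{eq:cal} with $(\overline u^k-\underline u^k)u^k$ and letting $k\to\infty$ gives $\int(\overline u-\underline u)\dd\tau=0$. If $q\in\Omega$ and $\overline u(q)=\underline u(q)$, the extremal points $x,y$ satisfy $u(x)-u(y)=\lambda(|x-q|+|q-y|)$. Hence $(x,y)\in\K$ and $q\in[x,y]$.

Next we test with $g(u^k)$, where $g$ is smooth and $g(0)=0$, and find
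\[
\lambda\Big|\int g'(u)\dd\tau\Big|=\Big|\int g(u)u\dd\nu\Big|\le\|g'\|_{\Lp^1(-1,1)}.
\]
So the image of $\tau$ under $u$ has a bounded density, and in particular $\tau(\{u\in\{0,\pm1\}\})=0$. Therefore $\tau$ is concentrated on the union $T$ of the open struts, and $\zeta=\lim\nabla u^k=\nabla u$ holds $\tau$-a.e. We can also disintegrate $\tau=\int_{-1}^1m_t\dd t$, with $m_t$ concentrated on $T\cap\{u=t\}$.

Finally, let $g\in\Ct_c^\infty(-1,1)$ and $\varphi\in\Ct_c^\infty(\R^n)$, with $g(0)=0$ or $\supp\varphi\subset\Omega$. Testing with $\varphi\, g(u^k)$ shows that
\[
\partial_tm_t+\Div(r^2\nabla u\,m_t)=0
\]
in $\R^n\times\{0<|t|<1\}$ and in $\Omega\times(-1,1)$. By Lemma~\ref{lem:diff}, the restriction of $r^2\nabla u$ to $T\cap\{\eta<|u|<1-\eta\}$ extends to a bounded Lipschitz field. Measure solutions of the continuity equation for such a field are transported by its flow \cite[Section 8.1]{AGS}, and here the flow follows the struts. Hence there are finite measures $\pi^\pm$, on the struts that meet $\{\pm u>0\}$, with the following property: for a.e.\ $t$ with $\pm t>0$, the measure $\lambda m_t$ is the image of $\pi^\pm$ under the map sending a strut to its point at level $t$.

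The limits of $m_t$ as $t\to0^\pm$ agree in $\Omega$. Short struts reach level zero on $\partial\Omega$, and a long strut is determined by its midpoint. So $\pi^+=\pi^-$ on long struts, and the two measures combine to a measure $\pi$ with $\tau=\tau_\pi$. It is unique because open struts are disjoint. Comparing \eqref{eq:ibp1} with \eqref{eq:cal} gives $\nu=\nu_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
If $\nu_\pi(\Omega)=1$, then $(\nu_\pi,\tau_\pi)$ is a multiplier by \eqref{eq:ibp1}. Every multiplier solves \eqref{eq:cal} with $\sigma=\tau\nabla u$. Together with Proposition~\ref{prop:decomp} this proves (a). The equivalences follow, since $\pi$ may be a Dirac measure.

For (b), compare $\sigma=\tau\nabla u$ with $\sigma=\tau\nabla_\tau u$. By \eqref{eq:ibp1} we have $\int\nabla v_k\cdot\nabla u\dd\tau\to\lambda=\lambda^2\tau(\Omega)$, and expanding the square gives $\int|\nabla v_k-\nabla u|^2\dd\tau\to0$.

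For (c), recall that $J\ge1/r_\Omega$ on $\Sph$. Given $0<r\le r_\Omega$, choose $x\in\Omega$ with $d_\Omega(x)=r$. The function \eqref{eq:cones} with $P^+=\{x\}$ and $P^-=\emptyset$ has a strut.
\end{proof}

\subsection{Balance and Descent}

A balanced measure does not in general prevent $J$ from decreasing at a linear rate, because one can lower some peaks of $u$ and move the others. It does prevent this from being done continuously. To show this we use the Knaster--Kuratowski--Mazurkiewicz (KKM) lemma: closed subsets $C_1,\dots,C_m$ of the standard simplex have a common point if every point $a$ of the simplex lies in some $C_i$ with $a_i>0$.

\begin{proposition}\label{prop:crit}
If $u$ has a balanced measure $\pi$, then $u$ is critical.
\end{proposition}

\begin{proof}
Suppose that $H$ is as in Definition~\ref{def:crit}, and let $t>0$ be small. Cover $A$ by closed balls $B_1,\dots,B_m$ of radius $rt$ with centres $x_i\in A$. For $a$ in the simplex put
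\[
g_a:=1-2t+\max_i\Big(\frac{2t\,a_i}{\max_ja_j}-\lambda|\cdot-x_i|\Big)_+,\qquad
v_a:=\max\big(-g_a,\min(u,g_a)\big).
\]
Then $v_a\in\Sph$, $J(v_a)\le\lambda$ and $\|v_a-u\|_\infty\le2t$. So $w_a:=H(v_a,\lambda,t)$ is defined and depends continuously on $a$. If $|w_a(q)|=1$, then $g_a(q)\ge1-t$, and hence $q\in B_i$ for some $i$ with $a_i>0$. The KKM lemma, applied to $C_i:=\{a:\max_{B_i}|w_a|=1\}$, yields a function $w=w_a$ whose modulus attains the value $1$ in \emph{every} ball $B_i$.

Consequently there is a Borel field $X$ on $A$ with $|X|\le2rt$ and $|w(x+X(x))|=1$. Since $|w(x+X(x))-u(x)|\le5t$, we have $w(x+X(x))=u(x)$. Put $X=0$ off $A$. For each strut, \eqref{eq:norm} gives
\begin{align*}
\lambda|x-y|&=w(x+X(x))-w(y+X(y))\\
&\le J(w)\Big((1+8t^2)|x-y|+e\cdot\big(X(x)-X(y)\big)\Big).
\end{align*}
Integrating against $\pi$ we obtain $\lambda\le(\lambda-ct)(1+8t^2)$, which is false for small $t$.
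\end{proof}

\begin{proposition}\label{prop:reg}
If $u$ has no balanced measure, then $u$ is regular.
\end{proposition}

\begin{proof}
The functions $e\cdot(X(x)-X(y))$ with $X\in\Ct_c^\infty(\Omega,\R^n)$ form a subspace of $\Ct(\K)$ that is annihilated by no probability measure. By the Hahn--Banach theorem it contains a strictly positive function. After scaling $X$,
\[
(x-y)\cdot\big(X(x)-X(y)\big)>2|x-y|^2\quad\text{on }\K .
\]
If $\K=\emptyset$ we take $X=0$. For $(v,L,t)$ as in Definition~\ref{def:crit} and a constant $M$, put
\[
x_t:=x+tX(x),\quad L_t:=(1-t)L,\quad v^-:=v-Mt(1-v),\quad v^+:=v+Mt(1+v).
\]
We claim that, for $M$ large and $\delta$ small, all $x,y\in\overline\Omega$ and $z\in\partial\Omega$ satisfy
\begin{equation}\label{eq:three}
v^-(x)-v^+(y)\le L_t|x_t-y_t|,\qquad v^-(x)\le L_t|x_t-z|,\qquad -v^+(y)\le L_t|z-y_t| .
\end{equation}
By compactness there is $\eta>0$ such that $u(x)-u(y)\ge2-2\eta$ implies
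\[
(x-y)\cdot\big(X(x)-X(y)\big)\ge2|x-y|^2\qquad\text{or}\qquad\lambda|x-y|\ge2+\eta .
\]
In the first case $L_t|x_t-y_t|\ge(1-t)(1+2t)L|x-y|\ge v(x)-v(y)$. In the second case $L_t|x_t-y_t|\ge2$ for small $\delta$. If instead $u(x)-u(y)<2-2\eta$ and $\delta\le\eta/2$, then
\[
v^-(x)-v^+(y)\le L|x-y|-M\eta t\le L_t|x_t-y_t|
\]
for large $M$. This proves the first inequality in \eqref{eq:three}. The other two follow in the same way from the short pairs in $\K$, with the height difference $1$ in place of $2$.

On $\overline\Omega$ define
\[
\underline w:=\max_{x\in\overline\Omega}\big(v^-(x)-L_t|\cdot-x_t|\big),\qquad
\overline w:=\min_{y\in\overline\Omega}\big(v^+(y)+L_t|\cdot-y_t|\big),
\]
and $w:=\max(\underline w,\min((1-t)v,\overline w))$. By \eqref{eq:three} we have $\underline w\le w\le\overline w$, and $w=0$ on $\partial\Omega$. Since $\underline w\le1$ and $\overline w\ge-1$, we have $|w|\le1$. If $v(x)=\pm1$, then $x_t\in\Omega$ and $w(x_t)=\pm1$. Thus $w\in\Sph$ and $J(w)\le(1-t)L$.

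Moreover, $\underline w\le v+Ct$ and $\overline w\ge v-Ct$ with a uniform constant $C\ge1$, so $\|w-v\|_\infty\le Ct$. As $w$ depends continuously on $(v,L,t)$, replacing $t$ by $t/C$ gives the map $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:crit} and~\ref{prop:reg} show that (i) and (iii) are equivalent. Theorem~\ref{thm:classical}(a) and \eqref{eq:ibp2} show that (ii) and (iii) are equivalent.

Let $u_k$ be critical points with $J(u_k)\to\lambda$, and let $\pi_k$ be balanced probability measures for them. Along a subsequence, $u_k\to u\in\Sph$ uniformly with $J(u)\le\lambda$, and $\pi_k\to\pi$ weakly on $\overline\Omega\times\overline\Omega$. On $\supp\pi$ we have $x\in A^+\cup\partial\Omega$, $y\in A^-\cup\partial\Omega$ and $u(x)-u(y)=\lambda|x-y|\ge1$. Hence $J(u)=\lambda$ and $\supp\pi\subset\K$. Since \eqref{eq:bal} passes to the limit, $\lambda\in\Sigma(\Omega)$.
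\end{proof}

\section{Size of the Critical Spectrum}\label{sec:spectrum}

\subsection{Countability in the Plane}

We use the following facts on semialgebraic sets \cite{vdD}. They decompose into finitely many $\Ct^1$ cells, and each cell is a connected $\Ct^1$ manifold. A semialgebraic function on $(0,t)$ is $\Ct^1$ near $0$, and its derivative has constant sign there (possibly zero).

\begin{proposition}[Reduction to finitely many struts]\label{prop:finite}
Let $n\le2$ and let $\Omega$ be semialgebraic. If $u$ has a balanced measure $\pi$, then it has one with finite support.
\end{proposition}

\begin{proof}
A \emph{flag} $(x,a)$ of a strut consists of an end $x\in A$ and the unit vector $a$ that points from $x$ into the strut. Counting each strut at each of its flags turns $\pi$ into a measure $\hat\pi$ with first marginal $\nu_\pi$. Let $D:=\supp\hat\pi$, $D_x:=\{a:(x,a)\in D\}$ and $V:=\supp\nu_\pi$.

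If $a\in D_x$, then $u(x+ra)=0$, and either $x+ra\in\partial\Omega$ or $-a\in D_{x+2ra}$. So $(x,a)$ is a flag of a strut, and we call such struts \emph{active}. Since $A$ avoids the open ball $B_r(x+ra)$,
\begin{equation}\label{eq:F1}
a\cdot(x'-x)\le|x'-x|^2/(2r)\qquad\text{for }a\in D_x,\ x'\in A .
\end{equation}
Disintegrating $\hat\pi$ in \eqref{eq:bal} gives
\begin{equation}\label{eq:F2}
0\in\conv D_x
\end{equation}
for $\nu_\pi$-a.e.\ $x$, and by compactness of $D$ for all $x\in V$. Finally, two long pairs $(x,y),(x',y')\in\K$ satisfy $|x-y'|,|x'-y|\ge2r$, whence
\begin{equation}\label{eq:F3}
(x-x')\cdot(y-y')\ge0 .
\end{equation}

Assume that no balanced measure has finite support. Then no straight chain of struts joins two boundary points, since equal weights would balance it. For $n=1$ this contradicts \eqref{eq:F2}. So let $n=2$.

\emph{Step 1: accumulation points of $V$.} Let $x_k\in V\setminus\{x_0\}$ tend to $x_0$, with $(x_k-x_0)/|x_k-x_0|\to\theta$. By \eqref{eq:F1} at $x_0$,
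\begin{equation}\label{eq:F4}
a\cdot\theta\le0\qquad\text{for all }a\in D_{x_0}.
\end{equation}
Every limit $a$ of vectors in $D_{x_k}$ lies in $D_{x_0}$, and \eqref{eq:F1} at $x_k$ gives $a\cdot\theta\ge0$. So $a=\pm\theta^\perp$, and both signs occur by \eqref{eq:F2}. Using \eqref{eq:F1} again, we see that $V$ can approach $x_0$ only from the directions $\pm\theta$. We call $x_0+\R\theta^\perp$ the \emph{axis} of $x_0$. As $x\to x_0$ in $V\setminus\{x_0\}$, the set $D_x$ converges to $\{\pm\theta^\perp\}$ in the Hausdorff sense.

\emph{Step 2: following the axis.} Let the axis $\ell$ be horizontal, and let $x_k\to x_0$ from above. An \emph{upper point} is a point with axis $\ell$ at which $V$ accumulates from above. A \emph{hub} is a point of $V\cap\ell$ from which an active strut enters the open upper half-plane. By \eqref{eq:F4}, no hub is an upper point.

From each $x_k$ follow any active strut to the right. Along a subsequence, one of three things happens:
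\begin{itemize}
\item the other ends lie on $\partial\Omega$;
\item they all equal $x_0+(2r,0)$, which is then a hub;
\item they converge to $x_0+(2r,0)$ and differ from it.
\end{itemize}
In the last case that point has axis $\ell$ by Step~1, and it is approached from above by \eqref{eq:F3}, so we can continue. We do the same to the left. Since $\Omega$ is bounded, we obtain paths of active struts that end, on each side, at a hub or on $\partial\Omega$. They converge to a horizontal chain of active struts.

The paths cannot end on $\partial\Omega$ on both sides, by our assumption. Nor can they end at two hubs, since their length would then equal the distance between the hubs although they leave $\ell$. After a reflection and a translation, they therefore start at the hub $0$, pass near upper points $q_j=(2jr,0)$, $1\le j\le m$, and end near $z_0=((2m+1)r,0)\in\partial\Omega$. One of the $q_j$ is $x_0$. By our assumption, $z_0$ is the only boundary point on the maximal horizontal chain of active struts through $x_0$.

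Now take any sequence of active struts with an end that tends to some $q_j$ from above, and continue them to paths in the same way. On the left these paths cannot pass $0$, which is not an upper point, and they cannot stop before $0$. So they end at $0$, and then on the right they must end on $\partial\Omega$ near $z_0$.

Let $U_j$ be the part of $V$ above $\ell$ in a small open disc around $q_j$. By Step~1 it lies in a narrow vertical cone with tip $q_j$. Let $U:=\bigcup_jU_j$, and let $\phi$ be the polar angle. We have shown that there is $t_0>0$ with the following property. If $x\in U_j$ and $\phi(x)<t_0$, then $|x|\le2jr$, and each active strut from $x$ ends in $U\cup\{0\}$ or, if $j=m$, at a boundary point near $z_0$.

\emph{Step 3: the torque about the hub.} Let $x^\perp$ be the counterclockwise rotation of $x$ by a right angle. We claim that, after decreasing $t_0$, the active struts from such points $x\in U_m$ to points $z\in\partial\Omega$ satisfy
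\begin{equation}\label{eq:torque}
z\cdot x^\perp\ge0 .
\end{equation}
The set $\{d_\Omega=r\}$ is semialgebraic and has empty interior. Its part in the open vertical cone at $q_m$ with $0<\phi<t_0$ is therefore a finite union of $\Ct^1$ polar graphs $|x|=\rho(\phi)$, each with $\rho(0+)=2mr$ and with $\rho'$ of constant sign. Since $|x|\le2mr$, the graph through $x$ has $\rho'\le0$. This graph avoids the open ball $B_r(z)$, so its tangent $(\rho'/\rho)x+x^\perp$ at $x$ is orthogonal to $z-x$. Thus $z\cdot x^\perp=-(\rho'/\rho)\,(z-x)\cdot x\ge0$.

For $0<t<t_0$ we test \eqref{eq:bal} with the field $X$ that equals $x^\perp$ on $U^t:=U\cap\{\phi<t\}$ and vanishes elsewhere. Consider an active strut with ends $x\in U^t$ and $y$, in either order. The quantity $(x-y)\cdot(X(x)-X(y))$ is zero if $y\in U^t\cup\{0\}$. Otherwise it equals $-y\cdot x^\perp$, which is negative for $y\in U\setminus U^t$ and non-positive for $y\in\partial\Omega$ by \eqref{eq:torque}. Hence it vanishes $\pi$-a.e. Letting $t$ range over the rationals, we find that almost every strut with an end in $U^{t_0}$ is radial. As $U^{t_0}$ is relatively open in $V$, we conclude from \eqref{eq:F2} that $D_x=\{\pm x/|x|\}$ for all $x\in U^{t_0}$.

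\emph{Step 4: conclusion.} Let $F$ be the set of $x\in V$ for which $D_x$ is not a pair of opposite vectors. By Steps 1--3 it has no accumulation point, so it is finite. Each active strut $b$ extends uniquely, through points of $V\setminus F$, to a straight chain with ends in $F\cup\partial\Omega$. Let $\pi_b$ be the uniform probability measure on the struts of this chain.

By \eqref{eq:bal}, the part of $\hat\pi$ over $V\setminus F$ is invariant under $(x,a)\mapsto(x,-a)$. So passing from a strut to its neighbour in a chain preserves $\pi$, and therefore $\pi=\int\pi_b\dd\pi(b)$. The resultant of $\pi_b$ in $\Omega$ is supported in $F$. Regard it as a vector $f(b)\in(\R^2)^F$. Then $\int f\dd\pi=0$. In finite dimensions the mean of a bounded function lies in the convex hull of its range. Hence a finite convex combination of the measures $\pi_b$ is balanced, which is a contradiction.
\end{proof}

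\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(a)]
By Proposition~\ref{prop:finite}, every critical value comes from a finite balanced system of struts. There are countably many combinatorial types of such systems. Fix one, and consider the tuples consisting of $r>0$, points of $\Omega\cap\{d_\Omega\ge r\}$, boundary points, and positive weights $\omega_b$ that satisfy its length and balance equations. They form a semialgebraic set.

Along a $\Ct^1$ path in this set, differentiate the equations $|x_b-y_b|=k_br$, where $k_b\in\{1,2\}$. This gives
\[
\dot r\sum_b\omega_bk_b=\sum_b\omega_b\,e_b\cdot(\dot x_b-\dot y_b).
\]
The interior points contribute zero by balance. A boundary end moves within $\partial\Omega$ and is a nearest boundary point to the other end of its strut. Its velocity is therefore orthogonal to $e_b$. So $\dot r=0$. Thus $r$ is constant on each cell, and each type yields finitely many values.
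\end{proof}

\subsection{An Interval of Critical Values in Higher Dimensions}

In $\R^3$ a chain of struts can wind infinitely often around a planar loop, with decaying weights, while it descends towards the plane of the loop. We build a loop with two slightly different branches. The successive choices of a branch then act like the digits of an expansion in a base smaller than two, and they reach a whole interval of values of $r$.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(b)]
We construct $\Omega\subset\R^3$ and a balanced system of struts for every $r$ near $1/2$. For $n>3$ the same systems work in $\Omega\times(-1,1)^{n-3}$.

\emph{Step 1: a planar graph.} In the horizontal plane let $h=(-1/\sqrt2,0)$, $h'=-h$ and $y_\pm=(0,\pm1/\sqrt2)$, with directed edges $h\to y_\pm\to h'$. Add a path from $h'$ back to $h$ that consists of ten unit edges with directions
\[
300^\circ,\ 270^\circ,\ 225^\circ,\ 180^\circ,\ 120^\circ,\ 135^\circ,\ 120^\circ,\ 90^\circ,\ 0^\circ,\ 300^\circ .
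\]
The graph is bipartite and has two directed cycles, each with twelve edges. All edges have length one, and non-adjacent vertices are at distance greater than one. We denote an edge and its direction by the same letter.

Fix an inner vertex $o$ of the return path. Put $\kappa_o=3/4$, $\kappa_h=1/\sqrt2$, $\kappa_{h'}=\sqrt2$, and $\kappa_v=1$ at the other vertices. At every vertex $v$ there is a horizontal unit vector $n_v$ such that
\begin{equation}\label{eq:lever}
e-\kappa_ve'\in(0,\infty)\,n_v\quad\text{for every incoming edge $e$ and every outgoing edge $e'$.}
\end{equation}
Indeed, we take $n_v=(0,-1)$ at $h,y_-$ and $n_v=(0,1)$ at $h',y_+$, and elsewhere \eqref{eq:lever} defines $n_v$. The vectors $e,e',n_v$ are pairwise independent. Let $t_v\perp n_v$ be the horizontal unit vector with $t_v\cdot e=\kappa_v\,t_v\cdot e'>0$. For an edge $e$ from $v$ to $v'$ put
\[
k_e:=\frac{t_{v'}\cdot e}{t_v\cdot e},\qquad a_e:=\frac1{2\,t_v\cdot e}.
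\]
Along either cycle, $\prod k_e=\prod\kappa_v=3/4$.

For $r$ near $1/2$ there are points $v(r)\in v+(\frac12-r)n_v+\R t_v$, smooth in $r$ and with $v(1/2)=v$, such that all edges have length $2r$. On the cycle through $y_+$ this follows from the implicit function theorem, because $\prod k_e\neq1$. We then put $y_-(r):=h(r)+h'(r)-y_+(r)$, which lies on the required line.

\emph{Step 2: the domain.} Fix a horizontal unit vector $e_*$ that is close to, but different from, the edge entering $o$. Each of the points $c_v:=v+n_v/2$ and $o-e_*/2$ is at distance greater than $1/2$ from all vertices except its own. Fix a small $\rho>0$. The parameters $\gamma_\pm,c,\eps>0$ are chosen below.

For $v\ne y_\pm$ let $K_v$ be the intersection of $\overline B_\rho(c_v)\subset\R^3$ with the half-space $\{n_v\cdot(x-c_v)\ge0\}$, and put $\gamma_v=0$. For $v=y_\pm$ put $\gamma_v=\gamma_\pm$, and replace the half-space by the solid circular cylinder inside it that touches its boundary at $c_v$, has axis parallel to $t_v$, and has radius $(1/\gamma_v-1)/2$. With $\mathbf k=(0,0,1)$, let
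\[
K_*:=\overline B_\rho(z),\qquad z:=o-\big(\tfrac12+\rho-c\eps^2\big)e_*+\eps\mathbf k .
\]
Let $\Omega$ be a large ball with these fourteen disjoint convex bodies removed. It is a semialgebraic Lipschitz domain.

From now on $|r-1/2|\le\eps^3$, and all estimates are uniform in $r$. Near $v$, the surface $\{\dist(\cdot,K_v)=r\}$ is parametrized by
\[
x_v(s,\xi)=v(r)+s\,t_v+\psi_v(\xi)n_v+\xi\mathbf k,
\]
where $\psi_v$ is smooth and even, and $\psi_v(\xi)=(\gamma_v+O(\eps))\xi^2$ for $|\xi|\le\eps$.

Let $e$ be an edge from $v$ to $v'$. For small arguments, $|x_v(s,\xi)-x_{v'}(s',\xi')|$ decreases in $s$ and increases in $s'$. It is at least $2r$ if and only if $s\le G_e(\xi,\xi',s')$, with equality in one condition exactly when there is equality in the other. The function $G_e$ is smooth, increasing in $s'$, even in $(\xi,\xi')$, and zero at the origin. For $0\le\xi,\xi'\le\eps$ and $s'=O(\xi'^2)$, Taylor expansion gives
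\begin{equation}\label{eq:G}
G_e(\xi,\xi',s')=k_es'+a_e(\xi-\xi')^2+\gamma_v\xi^2+\gamma_{v'}\xi'^2+O(\eps)(\xi^2+\xi'^2).
\end{equation}

\emph{Step 3: the parameters.} Insert $s'=w\xi'^2$ in the main part of \eqref{eq:G} and minimize over $\xi'$. With $b:=k_ew+\gamma_{v'}$, the minimum is attained at $\xi'=a_e\xi/(a_e+b)$ and equals $M_e(w)\xi^2$, where
\[
M_e(w):=\gamma_v+\frac{a_eb}{a_e+b}.
\]
For the moment let $\gamma_\pm=\gamma$. Let $M(\cdot,\gamma):=M_{e_1}\circ\dots\circ M_{e_{12}}$ be the composition along a cycle that starts at $o$. Both cycles give the same function, since $k_e=1$ and $a_e=1/\sqrt2$ on the four edges at $y_\pm$.

At $(0,0)$ we have $M=0$, $\partial_wM=3/4$ and $\partial_\gamma M>0$. So we can fix a small $\gamma>0$ for which $M(\cdot,\gamma)$ has a fixed point $w_o>0$ at which
\[
\theta:=\partial_wM\in(2/3,4/5),\qquad\beta:=\partial_\gamma M>0 .
\]
The relations $w_v=M_e(w_{v'})$ then define numbers $w_v>0$ at all vertices. Let $\mu_e\in(0,1)$ be the corresponding minimizing ratios $\xi'/\xi$. The two edges that leave $h$ have the same ratio. Put
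\[
c:=\min_\mu\Big\{(t_o\cdot e_*)w_o\mu^2+\frac{(1-\mu)^2}{1+2\rho}\Big\},
\]
and let $\mu_*\in(0,1)$ be the minimizer. These constants now stay fixed. For a sufficiently small $\delta>0$ we set
\[
\gamma_\pm:=\gamma\pm\delta/\beta,\qquad\eps:=\delta^2 .
\]
This defines $\Omega$ independently of $r$.

If $s=(w_v+O(\delta))\xi^2$ and $s'=(w_{v'}+O(\delta))\xi'^2$, then completing the square in \eqref{eq:G} gives
\begin{equation}\label{eq:gap}
G_e(\xi,\xi',s')-s=\frac{a_e}{\mu_e}(\xi'-\mu_e\xi)^2+O(\delta)(\xi^2+\xi'^2).
\end{equation}
The function $E(s,\xi):=|x_o(s,\xi)-z|-r-\rho$ is increasing in $s$. For $s=O(\eps^2)$ and $0\le\xi\le\eps$ it satisfies
\begin{equation}\label{eq:E}
E(s,\xi)=(t_o\cdot e_*)s+\frac{(\eps-\xi)^2}{1+2\rho}-c\eps^2+O(\eps^3).
\end{equation}
In particular,
\begin{equation}\label{eq:gap0}
E(s,\xi)=\frac{(\xi-\mu_*\eps)^2}{(1+2\rho)\mu_*}+O(\delta)\eps^2\qquad\text{if }s=(w_o+O(\delta))\xi^2 .
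\end{equation}

\emph{Step 4: the choice of branches.} For continuous functions $W=O(\xi^2)$ on $[0,\eps]$ define the order-preserving maps
\[
(T_eW)(\xi):=\min_{0\le\xi'\le\xi}G_e\big(\xi,\xi',W(\xi')\big),\qquad
\Phi(W):=\min_{0\le\xi\le\eps}E\big(W(\xi),\xi\big).
\]
Let $T_\pm:=T_{e_1}\cdots T_{e_{12}}$ along the cycle through $y_\pm$, and let $Q_\alpha(\xi):=(w_o+\delta\alpha)\xi^2$. By \eqref{eq:G},
\[
T_\pm Q_\alpha=Q_{\theta\alpha\pm1}+O(\delta^2)\xi^2\qquad\text{for }|\alpha|\le6 .
\]
Since $2/3<\theta<4/5$, both operators preserve the class $\{Q_{-6}\le W\le Q_6\}$, and
\begin{equation}\label{eq:cover}
T_-Q_{-2}\le Q_{-2},\qquad T_+Q_{-2}\le T_-Q_2,\qquad Q_2\le T_+Q_2 .
\end{equation}
By \eqref{eq:E}, $\Phi(Q_\alpha)=\big((t_o\cdot e_*)\mu_*^2\delta\alpha+O(\delta^2)\big)\eps^2$. Hence
\begin{equation}\label{eq:sign}
\Phi(TQ_{-2})\le0\le\Phi(TQ_2)
\end{equation}
holds when $T$ is the identity. Suppose that it holds for a word $T$ in $T_\pm$. By \eqref{eq:cover} it then holds for $TT_-$ if $\Phi(TT_-Q_2)\ge0$, and for $TT_+$ otherwise. By induction and the intermediate value theorem, for every $N$ there are a word $T$ of length $N$ and $\alpha\in[-2,2]$ with $\Phi(TQ_\alpha)=0$.

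\emph{Step 5: finite chains.} The word $T$ describes a walk $v_0=o,v_1,\dots,v_m$ with $m=12N$ and edges $e_1,\dots,e_m$. Put $W_m:=Q_\alpha$ and $W_{j-1}:=T_{e_j}W_j$. By Step~4 and \eqref{eq:G}, $W_j(\xi)=(w_{v_j}+O(\delta))\xi^2$ uniformly in $j$ and $N$. Choose successive minimizers $\xi_0,\dots,\xi_m$ in the definitions of $\Phi(W_0)$ and $W_{j-1}(\xi_{j-1})$, and put $x_j:=x_{v_j}(W_j(\xi_j),\xi_j)$. Then
\[
\dist(x_0,K_*)=r,\qquad\dist(x_j,K_{v_j})=r,\qquad|x_j-x_{j-1}|=2r .
\]
By \eqref{eq:gap} and \eqref{eq:gap0},
\begin{equation}\label{eq:ratios}
\xi_0=\big(\mu_*+O(\sqrt\delta)\big)\eps,\qquad\xi_j=\big(\mu_{e_j}+O(\sqrt\delta)\big)\xi_{j-1}.
\end{equation}

We check that $|x_i-x_j|\ge2r$ whenever $i-j$ is odd. This is clear unless $v_i$ and $v_j$ are adjacent. So let $e$ be an edge from $v_i$ to $v_j$, with $j\ne i+1$, and let $\bar\mu<1$ be the largest of the edge ratios. If $j<i$, then $\xi_j\ge\xi_i$. If $j>i+1$, then $\xi_j\le(\bar\mu\mu_e+O(\sqrt\delta))\xi_i$. In both cases \eqref{eq:gap} is positive, as required. Similarly, $\xi_j\le(\bar\mu\mu_*+O(\sqrt\delta))\eps$ for $j\ge1$, so \eqref{eq:gap0} shows that the later visits to $o$ are at distance greater than $r$ from $K_*$. Thus $d_\Omega(x_j)=r$ for all $j$.

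Now keep $x_m$ fixed, and perturb the other points slightly within their surfaces, keeping consecutive distances equal to $2r$. By \eqref{eq:ratios} the new heights $\tilde\xi_j$ still decrease and lie in $(0,\eps)$. Backward induction gives $\tilde s_j\ge W_j(\tilde\xi_j)$, and so $E(\tilde s_0,\tilde\xi_0)\ge\Phi(W_0)=0$. Our chain is therefore a constrained local minimizer of $|x_0-z|$. The constraints are independent, since their derivative in $(s_0,\dots,s_{m-1})$ is triangular and invertible. Hence there are Lagrange multipliers with $\omega_0=1$ and
\begin{equation}\label{eq:lagrange}
\omega_jd_j-\omega_{j+1}d_{j+1}=\omega_j'n_j,\qquad0\le j<m .
\end{equation}
Here $d_j$ is the unit vector from $x_{j-1}$ to $x_j$, with $x_{-1}:=z$, and $n_j$ is the unit vector from $x_j$ to its nearest point in $K_{v_j}$.

The vectors $d_0$, $d_j$ and $n_j$ are within $O(\eps)$ of $e_*$, $e_j$ and $n_{v_j}$, respectively. Comparing \eqref{eq:lagrange} with \eqref{eq:lever}, we find that all $\omega_j$ and $\omega_j'$ are positive, that $\omega_j'\le C\omega_j$, and that $\omega_{j+1}/\omega_j=\kappa_{v_j}+O(\eps)$ for $j\ge1$. Thus $\omega_j\le C(4/5)^{j/12}$, uniformly in $N$.

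\emph{Step 6: the limit.} Letting $N\to\infty$ along a diagonal subsequence, we obtain an infinite chain with summable weights. It satisfies the same distance relations, and \eqref{eq:lagrange} holds for all $j$. Let $P^+$ and $P^-$ be the closures of the sets of its even and its odd points, and define $u$ by \eqref{eq:cones}. Give weight $\omega_j$ to the segment $[x_{j-1},x_j]$ for $j\ge1$, weight $\omega_j'$ to $[x_j,x_j+rn_j]$ for $j\ge0$, and weight $1$ to $[x_0-rd_0,x_0]$. This is a finite non-zero measure on $\K$, and it is balanced by \eqref{eq:lagrange}. By Theorem~\ref{thm:main}, $1/r\in\Sigma(\Omega)$ whenever $|r-1/2|\le\eps^3$.
\end{proof}

\section{Relation to the \texorpdfstring{$p$}{p}-Laplacian}\label{sec:p}

We now show that the full system arises in the limit $p\to\infty$. The eigenfunctions need not be minimizers or come from a minimax principle. For first eigenfunctions, the passage to the limit in the first equation is due to \cite{CDJ,Ka}, and we use a similar energy argument.

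\begin{proposition}\label{prop:p}
Let $u_p\in\mathrm W^{1,p}_0(\Omega)$ solve \eqref{eq:p} with $\|u_p\|_{\Lp^p}=1$, and let $\lambda_p\to\lambda<\infty$ along a sequence $p\to\infty$. Put
\[
\nu_p:=|u_p|^{p-2}\dd x,\qquad\tau_p:=\lambda_p^{1-p}|\nabla u_p|^{p-2}\dd x .
\]
Along a subsequence, $u_p$ converges uniformly to some $u\in\Sph$ with $J(u)=\lambda$, and $(\nu_p,\tau_p)$ converges weakly$^*$ to a multiplier of $u$ that satisfies \eqref{eq:second}. In particular, $\lambda\in\Sigma(\Omega)$.
\end{proposition}

\begin{proof}
We have $\|\nabla u_p\|_{\Lp^p}=\lambda_p$. By the inequalities of H\"older and Morrey, a subsequence converges uniformly to some $u\in\Sph$ with $J(u)\le\lambda$. Moreover,
\[
\nu_p(\Omega)\le|\Omega|^{2/p},\quad\int u_p^2\dd\nu_p=1,\quad
\lambda_p\tau_p(\Omega)\le|\Omega|^{2/p},\quad\int|\nabla u_p|^2\dd\tau_p=\lambda_p,
\]
and \eqref{eq:p} reads $\lambda_p\nu_pu_p=-\Div(\tau_p\nabla u_p)$. Let $\nu,\tau,\sigma$ be weak$^*$ limits in $\Omega$ of $\nu_p,\tau_p,\tau_p\nabla u_p$. Then $\nu$ is a probability measure on $A$, $\lambda\tau(\Omega)\le1$, and \eqref{eq:cal} holds. Testing it with $u^k$ gives $\lambda\le J(u)|\sigma|(\Omega)$. So $J(u)=\lambda$ and $|\sigma|(\Omega)=1$.

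Expanding the square and using the equation, we get
\begin{equation}\label{eq:energy}
\limsup_{p\to\infty}\int|\nabla u_p-\nabla u^k|^2\dd\tau_p\le2\lambda-2\lambda\int u^ku\dd\nu\longrightarrow0\qquad(k\to\infty).
\end{equation}
It follows that $\tau\nabla u^k\to\sigma$ in total variation. So $|\sigma|\le\lambda\tau$, and comparing masses gives equality. By Theorem~\ref{thm:classical}, $(\nu,\tau)$ is a multiplier and $\nabla u^k\to\nabla u$ in $\Lp^2_\tau$.

For $p>n$ the functions $u_p$ are bounded, and hence of class $\Ct^1$ in $\Omega$ \cite{To}. For $\Ct^1$ weak solutions of an Euler--Lagrange equation whose $\Ct^1$ Lagrangian is strictly convex in the gradient, the first variation under compactly supported deformations of the domain vanishes \cite{DMS}. For \eqref{eq:p} and $X\in\Ct_c^\infty(\Omega,\R^n)$ this means
\[
\int\nabla u_p\cdot DX\,\nabla u_p\dd\tau_p
=\frac1p\int\Div X\,|\nabla u_p|^2\dd\tau_p-\frac{\lambda_p}{p}\int\Div X\,u_p^2\dd\nu_p .
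\]
The right-hand side is $O(1/p)$. On the left we replace $\nabla u_p$ by $\nabla u^k$, with an error controlled by \eqref{eq:energy}. Letting $p\to\infty$ and then $k\to\infty$ gives \eqref{eq:second}.
\end{proof}

\begin{corollary}[Spectral gaps for large $p$]
Let $\Omega\subset\R^2$ be semialgebraic, and let $\Sigma_p$ be the set of all $\lambda>0$ for which $\lambda^p$ is a Dirichlet eigenvalue of the $p$-Laplacian. Every compact set that is disjoint from the closed countable set $\Sigma(\Omega)$ is disjoint from $\Sigma_p$ for all large $p$. In particular, for each $\Lambda$ the outer Lebesgue measure of $\Sigma_p\cap[0,\Lambda]$ tends to zero as $p\to\infty$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{prop:p} and Theorems~\ref{thm:main} and~\ref{thm:spectrum}(a). For the second, apply it to the complement in $[0,\Lambda]$ of an open set of small measure that contains $\Sigma(\Omega)$.
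\end{proof}

\section{Summary and Outlook}\label{sec:outlook}

On every bounded domain, the equation of \cite{BK} holds with the classical gradient. Together with the conservation law \eqref{eq:second} it characterizes the critical points of the $\Lp^\infty$ Rayleigh quotient. Among semialgebraic domains, countability of the critical spectrum holds in general exactly in dimensions one and two.

We leave three questions open. First, Proposition~\ref{prop:p} gives only one inclusion, and we do not know which critical values are limits of $p$-Laplacian eigenvalues. Second, the proof of Proposition~\ref{prop:finite} uses semialgebraicity only for the sign in \eqref{eq:torque}, and it is natural to ask whether $\Sigma(\Omega)$ is a null set for every smooth planar domain. Third, the example in $\R^3$ relies on curved obstacles, so it does not decide whether convex polytopes have a countable critical spectrum.

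\begin{thebibliography}{99}

\bibitem{Am} L.~Ambrosio, \emph{Lecture notes on optimal transport problems}, in: Mathematical Aspects of Evolving Interfaces, Lecture Notes in Math. 1812, Springer, 2003, 1--52.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BBK} Y.~Baryshnikov, P.~Bubenik, M.~Kahle, \emph{Min-type Morse theory for configuration spaces of hard spheres}, Int. Math. Res. Not. (2014), 2577--2592.

\bibitem{BK} L.~Bungert, Y.~Korolev, \emph{Eigenvalue problems in $\mathrm L^\infty$: optimality conditions, duality, and relations with optimal transport}, Comm. Amer. Math. Soc. 2 (2022), 345--373.

\bibitem{CD} I.~Campa, M.~Degiovanni, \emph{Subdifferential calculus and nonsmooth critical point theory}, SIAM J. Optim. 10 (2000), 1020--1048.

\bibitem{CDJ} T.~Champion, L.~De Pascale, C.~Jimenez, \emph{The $\infty$-eigenvalue problem and a problem of optimal transportation}, arXiv:0811.1934.

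\bibitem{CK} W.~Chang, N.~Katzourakis, \emph{Generalised higher order vectorial $\infty$-eigenvalue problems}, arXiv:2608.10531.

\bibitem{DM} M.~Degiovanni, M.~Marzocchi, \emph{A critical point theory for nonsmooth functionals}, Ann. Mat. Pura Appl. 167 (1994), 73--100.

\bibitem{DMS} M.~Degiovanni, A.~Musesti, M.~Squassina, \emph{On the regularity of solutions in the Pucci--Serrin identity}, Calc. Var. Partial Differential Equations 18 (2003), 317--334.

\bibitem{DBPT} P.~Deidda, M.~Burger, M.~Putti, F.~Tudisco, \emph{The graph $\infty$-Laplacian eigenvalue problem}, arXiv:2410.19666.

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{EG} L.~C.~Evans, W.~Gangbo, \emph{Differential equations methods for the Monge--Kantorovich mass transfer problem}, Mem. Amer. Math. Soc. 137 (1999), no.~653.

\bibitem{EY} L.~C.~Evans, Y.~Yu, \emph{Various properties of solutions of the infinity-Laplacian equation}, Comm. Partial Differential Equations 30 (2005), 1401--1428.

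\bibitem{JL} P.~Juutinen, P.~Lindqvist, \emph{On the higher eigenvalues for the $\infty$-eigenvalue problem}, Calc. Var. Partial Differential Equations 23 (2005), 169--192.

\bibitem{JLM} P.~Juutinen, P.~Lindqvist, J.~J.~Manfredi, \emph{The $\infty$-eigenvalue problem}, Arch. Ration. Mech. Anal. 148 (1999), 89--105.

\bibitem{Ka} N.~Katzourakis, \emph{Generalised vectorial $\infty$-eigenvalue nonlinear problems for $L^\infty$ functionals}, arXiv:2103.15911.

\bibitem{KKLS} R.~Kusner, W.~Kusner, J.~C.~Lagarias, S.~Shlosman, \emph{Configuration spaces of equal spheres touching a given sphere: the twelve spheres problem}, arXiv:1611.10297.

\bibitem{MS} Z.~Milbers, F.~Schuricht, \emph{Necessary condition for eigensolutions of the $1$-Laplace operator by means of inner variations}, Math. Ann. 356 (2013), 147--177.

\bibitem{Mo} R.~Moser, \emph{A characterisation of $\infty$-harmonic maps in terms of $1$-currents}, arXiv:2606.10897.

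\bibitem{To} P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\end{thebibliography}

\end{document}
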